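# Optimal rank-distance codes from self-adjoint linearized polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trombetti and Zhou constructed MRD codes in even dimension by restricting the extreme coefficients of a linearized polynomial so that a norm equation cannot hold. We combine this idea with the factorization of self-adjoint skew polynomials and solve two existence problems.

First, for odd $q$, every even $n$ and every even $d\le n$, we construct maximum additive $d$-codes of symmetric and of alternating $n\times n$ matrices. For $4\le d\le n-2$ they are inequivalent to the classical codes. In this range, non-classical symmetric families were known only for $d=n-2$ with $n=6,8,10$. For suitable $d$ we obtain exponentially many classes.

Second, for all $q>2$, $n\ge5$ and $3\le d\le n-1$, we construct $\mathbb F_q$-linear $n\times n$ MRD codes that are inequivalent to all twisted Gabidulin, Trombetti–Zhou and $\mathbb F_{q^n}$-linear codes. This includes every prime dimension $n\geq5$.

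## 1. Problems and results

Let $q$ be a power of a prime $p$ and let $K=\mathbb F_{q^n}$. Let $\sigma$ generate $\mathrm{Gal}(K/\mathbb F_q)$, and let $\mathrm{Tr}$ and $N$ be the trace and norm to $\mathbb F_q$. If $n=2m$, put $K_0=\mathbb F_{q^m}$ and $\bar x=x^{q^m}$. An *additive $d$-code* is an additive group of matrices whose nonzero elements have rank at least $d$.

A nonzero polynomial $f_0+f_1\sigma+\dots+f_k\sigma^k$ has a kernel of dimension at most $k$ in $K$. Equality forces $N(f_0)=(-1)^{nk}N(f_k)$ [6], a fact first applied to codes by Sheekey [13]. Trombetti and Zhou [17] take $q$ odd, $n$ even, $f_0\in K_0$ and $f_k\in\gamma K_0$, where $\gamma$ is a nonsquare. The norm equation would then equate a square with a nonsquare. We apply this obstruction to two problems that their paper does not consider.

### 1.1 Symmetric and alternating codes

Let $q$ be odd, and view matrices as bilinear forms on $K$. Equivalence of codes means a semilinear change of variables followed by multiplication by a nonzero scalar. An additive $d$-code $Y$ satisfies

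$$|Y|\le q^{n(n-d+2)/2}\qquad\text{(symmetric forms, $n-d$ even)},\tag{1}$$

$$|Y|\le q^{n(n-d+1)/2}\qquad\text{(alternating forms, $d$ even)}.\tag{2}$$

Bound (1) is due to Schmidt [12]. Bound (2) is due to Delsarte and Goethals [5] for odd $n$. For even $n$ it contains Cooperstein's conjecture [1], and it was proved recently in [2, Theorem 1.2]. A code attaining its bound is called *maximum*.

Put $d=n-2k+2$. The *classical* maximum symmetric code [12] consists of the forms

$$\mathrm{Tr}\Big(a_0xy+\sum_{i=1}^{k-1}a_i\big(x\sigma^i(y)+y\sigma^i(x)\big)\Big),\qquad a_i\in K.$$

For even $n$, the *classical* maximum alternating code consists of the forms

$$\mathrm{Tr}\Big(b\bar xy+\sum_{i=1}^{k-1}a_i\big(\bar x\sigma^i(y)-\bar y\sigma^i(x)\big)\Big),\qquad \bar b=-b,\quad a_i\in K.$$

Both are invariant under the Singer group $x\mapsto cx$, $c\in K^\times$.

**Problem A.** Are there non-classical maximum codes for general $n$ and $d$?

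Other symmetric codes are known at the extreme distances. For $d=n$ they come from commutative semifields, for $d=3$ and odd $n$ from their duals, and for $d=2$ see [8]. For $4\le d\le n-2$, the best result we know is that of Tang and Zhou [16], who obtained new symmetric codes with $d=n-2$ for $n=6,8,10$. Our symmetric family is modelled on theirs. We know of no earlier non-classical alternating family with $q$ odd, $n$ even and $6\le d\le n-2$.

**Theorem 1.** *Let $q$ be odd, $n=2m$, $1\le k\le m$ and $d=n-2k+2$. Let $\gamma$ be a nonsquare of $K$. Let the parameters range over*
$$b\in K_0,\qquad a_1,\dots,a_{k-1}\in K,\qquad a_k\in\gamma K_0.$$
*Then*
$$\mathcal S_k(\gamma)=\Big\{\mathrm{Tr}\Big(b\bar xy+\sum_{i=1}^{k}a_i\big(\bar x\sigma^i(y)+\bar y\sigma^i(x)\big)\Big)\Big\}$$
*is a maximum symmetric $d$-code, and*
$$\mathcal A_k(\gamma)=\Big\{\mathrm{Tr}\Big(\sum_{i=1}^{k}a_i\big(x\sigma^i(y)-y\sigma^i(x)\big)\Big)\Big\}$$
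*is a maximum alternating $d$-code. Both are $\mathbb F_q$-linear.*

The symmetric case with $n$ odd is much easier. We include it for completeness.

**Proposition 2.** *Let $q$ and $n$ be odd, let $\tau$ generate $\mathrm{Gal}(K/\mathbb F_q)$, and let $1\le k\le(n-1)/2$. Then*
$$\mathcal O_k=\Big\{\mathrm{Tr}\Big(\sum_{j=0}^{k-1}a_j\big(x\tau^{2j+1}(y)+y\tau^{2j+1}(x)\big)\Big):a_j\in K\Big\}$$
*is a maximum symmetric $(n-2k+2)$-code.*

**Theorem 3.**

*(a) The codes $\mathcal O_k$, and the codes $\mathcal S_k(\gamma)$ with $k\le m-1$, are not equivalent to classical codes. Thus non-classical maximum symmetric $d$-codes exist for every odd $q$ and all $3\le d\le n$ with $n-d$ even.*

*(b) For $2\le k\le m-1$, neither $\mathcal S_k(\gamma)$ nor $\mathcal A_k(\gamma)$ is invariant under any Singer cycle of $\mathrm{GL}_n(q)$. In particular, neither is equivalent to a classical code.*

*(c) Fix $\sigma$ and let $2\le k\le m-2$. The codes $\mathcal S_k(\gamma)$ and $\mathcal S_k(\gamma')$ are equivalent if and only if*
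$$\gamma'\in\varphi(\gamma)\,\bar c\,\sigma^k(c)K_0^\times$$
*for some $c\in K^\times$ and $\varphi\in\mathrm{Aut}(K)$. The same holds for $\mathcal A_k$, with $c$ in place of $\bar c$.*

*(d) If $6\mid n$ and $n\ge12$, there are at least $q^{n/6}/(2n\log_pq)$ inequivalent maximum symmetric $(n/3+2)$-codes. The same bound holds for maximum alternating $(2n/3+2)$-codes.*

### 1.2 MRD codes in arbitrary dimension

An additive $d$-code in $\mathbb F_q^{n\times n}$ is *MRD* if it has the largest possible size, $q^{n(n-d+1)}$. The dual of a linear MRD code under the form $\mathrm{tr}(AB^T)$ is again MRD [4]. Here equivalence is generated by the maps $A\mapsto PAQ$ with $P,Q$ invertible, by field automorphisms, and by transposition.

For $3\le d\le n-1$, the standard $\mathbb F_q$-linear families are the following; see the survey [15].

- Gabidulin and generalized twisted Gabidulin codes [4, 9, 13].
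- Trombetti–Zhou codes, for even $n$ [17]. See [19] for recent analogues in any characteristic.
- Further $\mathbb F_{q^n}$-linear codes. These arise from scattered polynomials for even $n$, and from [3] for $n=7,8$.

The constructions in [7, 14, 20] give further additive codes when $q$ is not prime. New semifields in prime dimension [18] give codes with $d=n$ and $d=2$. To our knowledge, for prime $q$, odd $n\ne7$ and $3\le d\le n-1$, no infinite family of additive MRD codes was known beyond the twisted Gabidulin codes.

Call a code *$\mathbb F_{q^n}$-linear* if it is closed under left, or under right, multiplication by a matrix $\mathbb F_q$-algebra isomorphic to $\mathbb F_{q^n}$. Call $C$ *nearly $\mathbb F_{q^n}$-linear* if there are $\mathbb F_{q^n}$-linear codes $C'\subset C\subset C''$ with both indices equal to $q^n$. This property is preserved by equivalence and by duality.

Every proper nonzero $\mathbb F_{q^n}$-linear code has the property. So do twisted Gabidulin and Trombetti–Zhou codes, since they lie between the $K$-spans of $\sigma,\dots,\sigma^{k-1}$ and of $1,\sigma,\dots,\sigma^k$.

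**Problem B.** Are there other linear MRD codes of intermediate distance in every dimension, in particular in prime dimension?

**Theorem 4.** *Let $q>2$, and choose $\eta\in K^\times$ with $N(\eta)\ne1$. Put $\eta_i=\prod_{j=0}^{i-1}\sigma^{-j}(\eta)$. For $1\le k\le n$,*
$$\mathcal M_k(\eta)=\Big\{x\mapsto\sum_{i=1}^k\big(a_i\sigma^i(x)-\eta_i\,\sigma^{-i}(a_ix)\big):a_i\in K\Big\}$$
*is an $\mathbb F_q$-linear MRD code of distance $n-k+1$. If $n\ge5$ and $2\le k\le n/2$, it is not nearly $\mathbb F_{q^n}$-linear.*

*Consequently, for all $q>2$, $n\ge5$ and $3\le d\le n-1$, there is an $\mathbb F_q$-linear MRD code of distance $d$ in $\mathbb F_q^{n\times n}$ that is not nearly $\mathbb F_{q^n}$-linear.*

We make no claim about Problem A for even $q$ or odd $n-d$, or about Problem B for $q=2$.

Santonastaso and Zhou [11] recently used self-adjoint skew polynomials to construct Hermitian codes. The factorizations $f=h^*gh$ below are analogues of the classical factorization of self-adjoint differential operators.

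## 2. Skew polynomials and involutions

Let $R=K[X,X^{-1};\sigma]$ be the skew Laurent polynomial ring, with $Xa=\sigma(a)X$. It acts on $K$, with $X$ acting as $\sigma$ and constants acting by multiplication. Kernels refer to this action, and their dimensions are over $\mathbb F_q$.

If $f=\sum_{i=l}^u f_iX^i$ with $f_lf_u\ne0$, we call $u$ its *top degree*, $l$ its *bottom degree* and $u-l$ its *width*. The ring $R$ is a domain, and all three quantities are additive on products. For $x\in K^\times$ put
$$\ell_x=X-\sigma(x)/x.$$
Its kernel is $\mathbb F_qx$. The following lemma is standard [6, 10].

**Lemma 5.**

*(a) For each $r$-dimensional subspace $W\subseteq K$ there is a product $h=\ell_{x_r}\cdots\ell_{x_1}$ such that every $f\in R$ vanishing on $W$ lies in $Rh$. For $W=\mathbb F_qx$ one can take $h=\ell_x$.*

*(b) If $f\ne0$ has width $w$, then $\dim\ker f\le w$. If equality holds, then $N(f_l)=(-1)^{nw}N(f_u)$.*

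*Proof.* Suppose that $f(x)=0$ with $x\neq0$. Multiply $f$ on the left by a power of $X$ to make it a polynomial, and divide on the right by $\ell_x$. The remainder is a constant that kills $x$, so it is zero. Hence $f\in R\ell_x$.

For (a), choose $0\ne x_1\in W$ and write $f=f'\ell_{x_1}$. Then $f'$ vanishes on the $(r-1)$-dimensional space $\ell_{x_1}(W)$, and we use induction.

For (b), take $W=\ker f$ and write $f=gh$. Comparing widths gives $r\le w$. If $r=w$, then $g$ is a monomial. The polynomial $h$ is monic with constant term $(-1)^r\prod_i\sigma(x_i)/x_i$, whose norm is $(-1)^{nr}$. ∎

Let $\rho\in\mathrm{Gal}(K/\mathbb F_q)$ satisfy $\rho^2=1$, and let $\eta\in K^\times$ be fixed by $\rho$. The rules
$$a^*=\rho(a),\qquad X^*=\eta X^{-1},\qquad (fg)^*=g^*f^*\tag{3}$$
define an involution of $R$. Indeed, both $Xa$ and $\sigma(a)X$ are sent to $\eta\rho(a)X^{-1}$, and $X^{**}=X\eta^{-1}\rho(\eta)=X$. The involution exchanges $KX^i$ and $KX^{-i}$.

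When $\eta=1$, put
$$B_f(x,y)=\mathrm{Tr}\big(\rho(x)f(y)\big).$$
Checking on monomials gives $B_{f^*}(x,y)=B_f(y,x)$. The rank of $B_f$ is $n-\dim\ker f$.

## 3. The square obstruction for forms

In Sections 3 and 4, $q$ is odd and $\eta=1$. For even $n$ we treat two cases together:

- **Case S:** $\rho(x)=\bar x$ and $\varepsilon=1$.
- **Case A:** $\rho(x)=x$ and $\varepsilon=-1$.

Every element of $K_0$ is a square in $K$. So is the product of any two Galois conjugates of an element of $K$.

For a polynomial with $f^*=\varepsilon f$, the norm equation in Lemma 5(b) holds automatically, so it excludes nothing. The following lemma replaces it.

**Lemma 6.** *Let $n$ be even. In either case, let $f\ne0$ satisfy $f^*=\varepsilon f$, and let $a_kX^k$ be its top term. If $\dim\ker f\ge2k-1$, then $a_k$ is a square in $K$.*

*Proof.* Write
$$f=a_0+\sum_{i=1}^k\big(a_iX^i+\varepsilon\,\sigma^{-i}\rho(a_i)X^{-i}\big),\qquad \rho(a_0)=\varepsilon a_0.$$
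We use induction on $k$. If $k=0$, we are in Case S and $a_0\in K_0$, so $a_0$ is a square.

Let $k\ge1$ and take any nonzero $x\in\ker f$. Form the product $F=\rho(x)\cdot f\cdot x$ in $R$. Then
$$F^*=\varepsilon F,\qquad F(1)=0,\qquad \dim\ker F=\dim\ker f.$$
For $i\geq 0$, the coefficient of $X^i$ in $F$ is $c_i=\rho(x)a_i\sigma^i(x)$. In particular, $c_k/a_k$ is a square.

Put
$$G=\sum_{i=1}^k\sum_{j=0}^{i-1}\big(c_iX^j-\varepsilon\,\sigma^{-i}\rho(c_i)X^{j-i}\big).$$
Telescoping gives $G\cdot(X-1)=F-F(1)=F$. Taking adjoints,
$$\varepsilon F=(X^{-1}-1)G^*.\tag{4}$$
Apply (4) to $1\in K$. This shows that the element
$$\kappa(x):=G^*(1)=\sum_{i=1}^k\sum_{j=0}^{i-1}\sigma^{-j}\big(\rho(c_i)-\varepsilon c_i\big)$$
is fixed by $\sigma$. Hence $\kappa(x)\in\mathbb F_q$.

In Case S, the formula also gives $\overline{\kappa(x)}=-\kappa(x)$. Therefore $\kappa(x)=0$.

In Case A,
$$\kappa(x)=2\sum_{i=1}^k\sum_{j=0}^{i-1}\sigma^{-j}\big(a_ix\sigma^i(x)\big),$$
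so $\kappa$ is an $\mathbb F_q$-valued quadratic form on $\ker f$. If $k=1$, then $2c_1=\kappa(x)\in\mathbb F_q$. Thus $c_1$ and $a_1$ are squares, and we are done. If $k\ge2$, then $\dim\ker f\ge3$. A quadratic form in at least three variables over a finite field has a nontrivial zero, so we can choose $x\neq0$ with $\kappa(x)=0$.

In all remaining cases we therefore have $G^*(1)=0$. By Lemma 5(a), $\varepsilon G^*=f'\cdot(X-1)$ for some $f'\in R$. Equation (4) becomes
$$F=(X-1)^*\cdot f'\cdot(X-1).$$
Taking adjoints and cancelling gives $(f')^*=\varepsilon f'$. The top term of $f'$ is $-c_kX^{k-1}$. Each outer factor has a one-dimensional kernel, so
$$\dim\ker f'\ge\dim\ker F-2\ge2(k-1)-1.$$
By induction, $-c_k$ is a square. Since $-1$ and $c_k/a_k$ are squares, so is $a_k$. ∎

**Proof of Theorem 1.** The forms in the two codes are the $B_f$ with
$$f=b+\sum_{i=1}^k\big(a_iX^i+\varepsilon(a_iX^i)^*\big),$$
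where $b=0$ in Case A. These polynomials satisfy $f^*=\varepsilon f$.

Let $f\ne0$. If $a_k=0$, then $f$ has width at most $2k-2$, so $\dim\ker f\le2k-2$. If $a_k\ne0$, then $a_k\in\gamma K_0^\times$ is a nonsquare, and Lemma 6 gives the same bound. Thus $B_f$ has rank at least $d$.

Since $d>0$, distinct parameters give distinct forms. Hence
$$\dim\mathcal S_k(\gamma)=m+n(k-1)+m=\tfrac12n(n-d+2),$$
$$\dim\mathcal A_k(\gamma)=n(k-1)+m=\tfrac12n(n-d+1).$$
These dimensions attain (1) and (2). ∎

**Proof of Proposition 2.** Since $n$ is odd, we may take $\sigma=\tau^2$. The given form equals $\mathrm{Tr}(x\,f(\tau(y)))$, where
$$f=\sum_{j=0}^{k-1}\big(a_jX^j+\tau^{-2j-1}(a_j)X^{-j-1}\big).$$
If $f\ne0$, its width $w$ is odd and at most $2k-1$. Its extreme coefficients have equal norms, whereas $(-1)^{nw}=-1$. Lemma 5(b) therefore gives $\dim\ker f\le2k-2$. The code has dimension $nk$ and attains (1). ∎

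## 4. Proof of Theorem 3

### 4.1 Extension of scalars and part (a)

Use $\sigma^i$, $i\in\mathbb Z/n$, as coordinates on $K\otimes_{\mathbb F_q}K\cong K^n$. In these coordinates:

- The form $\mathrm{Tr}(a\,\sigma^r(x)\sigma^s(y))$ has entries $M_{r+t,s+t}=\sigma^t(a)$, and zeros elsewhere.
- The linear map $\sum_{i\in\mathbb Z/n} c_i\sigma^i$ has entries $H_{t,t+i}=\sigma^t(c_i)$.

For an $\mathbb F_q$-space $Y$ of forms or maps, let $\widetilde Y$ be the $K$-span of its matrices. This is $K\otimes Y$, so $\dim_K\widetilde Y=\dim_{\mathbb F_q}Y$. Equivalences extend to these spans and preserve rank.

The span of a classical symmetric code contains the matrix unit $E_{00}$, because the code contains all forms $\mathrm{Tr}(a_0xy)$. The spans of the codes in part (a) have zero diagonal. A symmetric matrix of rank one has a nonzero diagonal entry, so these spans contain no matrix of rank one. This proves (a).

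### 4.2 The linear stabilizer

From now on $n=2m$ and $2\le k\le m-1$. Let $Y=Y_\gamma$ be $\mathcal S_k(\gamma)$ or $\mathcal A_k(\gamma)$. Put $\delta=m$ in Case S and $\delta=0$ in Case A.

For $t\in\mathbb Z/n$, let $|t|\in\{0,\dots,m\}$ be its cyclic distance from $0$. Define
$$\lambda(i,j)=|j-i-\delta|=\lambda(j,i).$$

The vectors $(\sigma^t(a))_t$ span $K^n$ as $a$ ranges over $K$. As $a$ ranges over $\gamma K_0$, they span the subspace given by $v_{t+m}=\sigma^t(\bar\gamma/\gamma)v_t$. Consequently, $\widetilde Y$ consists exactly of the matrices with $M^T=\varepsilon M$ and
$$M_{ij}=0\ \text{ if }\lambda(i,j)>k,\qquad M_{i+m,j+m}=u_{ij}M_{ij}\ \text{ if }\lambda(i,j)=k,\tag{5}$$
for certain nonzero constants $u_{ij}$.

Define
$$L(Y)=\{H\in\mathrm{End}_{\mathbb F_q}(K):B(Hx,y)+B(x,Hy)\in Y\text{ for all }B\in Y\}.$$
This is the analogue of the Lyapunov invariant in [11]. Every $H\in\widetilde{L(Y)}$ satisfies $H^TM+MH\in\widetilde Y$ for all $M\in\widetilde Y$.

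**Lemma 7.** *The space $\widetilde{L(Y)}$ contains no matrix of rank one. If $k\le m-2$, all its matrices are diagonal.*

*Proof.* Let $H\in\widetilde{L(Y)}$, and write $E^{ij}=E_{ij}+\varepsilon E_{ji}$. Fix $j$, choose $e$ with $0<|e|<k$, and put $i=j+\delta+e$. Then $i\not\equiv j\pmod m$ and $E^{ij}\in\widetilde Y$. The matrix
$$M'=H^TE^{ij}+E^{ij}H$$
satisfies (5) and vanishes outside the rows and columns $i,j$. Moreover,
$$M'_{il}=H_{jl},\quad M'_{lj}=H_{il}\quad(l\ne i,j),\qquad M'_{ii}=(1+\varepsilon)H_{ji}.\tag{6}$$

*Step 1: $H_{jl}=0$ unless $l\equiv j\pmod m$.* Let $l=j+t$ with $t\ne0,m$. We can choose $e$ as above with $|e-t|\ge k$. To see this, assume by symmetry that $1\le t<m$. If $t\le n-2k+1$, take $e=1-k$. Otherwise take $e=t-m$, for which $0<|e|<2k-1-m<k$.

With this choice $\lambda(i,l)\ge k$. There are three possibilities.

- If $i=l$, we are in Case S, and (5) and (6) give $2H_{jl}=M'_{ii}=0$.
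- If $i\ne l$ and $\lambda(i,l)>k$, then $H_{jl}=M'_{il}=0$.
- If $\lambda(i,l)=k$, then $i,j,l$ are distinct modulo $m$. So $M'_{i+m,l+m}=0$, and (5) again gives $H_{jl}=M'_{il}=0$.

*Step 2: the entries $H_{j,j+m}$.* Take $e=1$ and $l=j+m$. Then $\lambda(i,l)=m-1$. If $k\le m-2$, equations (5) and (6) give $H_{j,j+m}=0$, so $H$ is diagonal. If $k=m-1$, they give
$$H_{i,i+m}=u_{il}H_{j,j+m}.\tag{7}$$

*Step 3: rank one is impossible.* By Step 1, $H$ is block diagonal with blocks indexed by the pairs $\{j,j+m\}$. If $H$ has rank one, only one block is nonzero. Step 2, using (7) when $k=m-1$, shows that this block is diagonal. So $H$ is a nonzero multiple of some $E_{jj}$.

Choose $i$ with $\lambda(i,j)=k$. The matrix $M=E^{ij}+u_{ij}E^{i+m,j+m}$ lies in $\widetilde Y$. But $E_{jj}M+ME_{jj}=E^{ij}$ violates (5), a contradiction. ∎

### 4.3 Parts (b), (c) and (d)

**(b)** Suppose that $Y$ is invariant under a Singer cycle $S$. Then $E=\mathbb F_q[S]$ is a field of order $q^n$ whose nonzero elements are the powers of $S$. For $H\in E$ and $B\in Y$, the form
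$$B(Hx,y)+B(x,Hy)=B\big((1+H)x,(1+H)y\big)-B(Hx,Hy)-B(x,y)$$
lies in $Y$. Thus $E\subseteq L(Y)$. But $\widetilde E\cong K^n$ contains $n$ nonzero orthogonal idempotents, and each must have rank one. This contradicts Lemma 7.

**(c)** An automorphism $\varphi$ of $K$ gives an equivalence from $Y_\gamma$ to $Y_{\varphi(\gamma)}$. The substitution $x\mapsto cx$ multiplies $a_i$ by $\rho(c)\sigma^i(c)$ and, in Case S, multiplies $b$ by $c\bar c$. So the stated condition is sufficient.

Conversely, suppose that $Y_\gamma$ and $Y_{\gamma'}$ are equivalent. Every semilinear map is a linear map followed by an automorphism of $K$. After replacing $\gamma$ by a conjugate, we may therefore assume
$$Y_{\gamma'}=\{B(Px,Py):B\in Y_\gamma\}$$
with $P$ invertible and $\mathbb F_q$-linear. Then $L(Y_{\gamma'})=P^{-1}L(Y_\gamma)P$.

By Lemma 7, both stabilizers consist of multiplications by elements of $K$. Both contain $K_0$, since $c\in K_0$ acts by multiplying $a_i$ by $c+\sigma^i(c)\in K_0$ and $b$ by $2c$. Hence $P^{-1}K_0P$ is a subfield of $K$ of order $q^m$, so it equals $K_0$. Thus $P$ is $K_0$-semilinear. Replacing $\gamma$ by a further conjugate, we may assume that $P$ is $K_0$-linear:
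$$P(x)=cx+c'\bar x.$$

Let $B\in Y_\gamma$ have $a_1=a$ and all other parameters zero. The entry of $B(Px,Py)$ in position $(\delta+m,1)$ is
$$a\rho(c')\sigma(c)+\overline{a\rho(c)\sigma(c')}.$$
Since $\lambda(\delta+m,1)=m-1>k$, this entry vanishes for all $a\in K$. The maps $a\mapsto a$ and $a\mapsto\bar a$ are linearly independent over $K$, so $cc'=0$.

Replacing $\gamma$ by $\bar\gamma$ if necessary, we may assume $P(x)=cx$. Comparing the ranges of $a_k$ gives $\gamma'K_0=\gamma\rho(c)\sigma^k(c)K_0$, as required.

**(d)** Write $n=6r$ and $\sigma(x)=x^{q^s}$, so that $s$ is odd. Take $k=2r$ in Case S and $k=r$ in Case A. Since $r\ge2$, part (c) applies.

The group $K^\times/K_0^\times$ is cyclic of order $q^{3r}+1$. In this group $\rho(c)\sigma^k(c)$ equals $c^{q^{sk}-\varepsilon}$. The even number $q^r+1$ divides both $q^{3r}+1$ and $q^{sk}-\varepsilon$. So the image of $\gamma$ in the quotient of order $q^r+1$ is an invariant of the code, up to $\mathrm{Aut}(K)$.

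The nonsquares have $(q^r+1)/2$ images in this quotient, and $|\mathrm{Aut}(K)|=n\log_pq$. The bound follows. ∎

## 5. Proof of Theorem 4

Now $q>2$ is arbitrary. Use the involution (3) with $\rho=\mathrm{id}$ and $N(\eta)\ne1$. Since $(X^*)^i=\eta_iX^{-i}$, the code $\mathcal M_k(\eta)$ consists of the maps induced by
$$f=g-g^*,\qquad g=\sum_{i=1}^ka_iX^i.$$
These polynomials satisfy $f^*=-f$ and have constant term zero. Their width can be $2k$, but we need kernels of dimension at most $k-1$. We obtain this by applying the norm obstruction to every linear factor.

**Lemma 8.** *If $h$ is a product of polynomials $\ell_x$, then $h^*$ is injective on $K$.*

*Proof.* It suffices to treat $\ell_x^*=\eta X^{-1}-\sigma(x)/x$. A nonzero root $y$ would satisfy $\eta\,\sigma^{-1}(y)=y\,\sigma(x)/x$. Taking norms gives $N(\eta)=1$, a contradiction. ∎

### 5.1 The MRD property

Let $f=g-g^*\neq0$ have top degree $r$. Then $1\le r\le k$, and the bottom degree of $f$ is $-r$. We claim that $\dim\ker f<r$.

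Suppose that $f$ vanishes on a subspace $W$ of dimension $r$. Take $h$ as in Lemma 5(a) and write $f=uh$. Then $h^*u^*=-f$ also vanishes on $W$. By Lemma 8, so does $u^*$. Hence $-u^*=bh$ for some $b\in R$, and
$$f=h^*bh.$$
The bottom and top degrees are $0,r$ for $h$ and $-r,0$ for $h^*$. Comparing with $f$ shows that $b\in K^\times$.

If $q$ is odd, then $b^*=b$ gives $f^*=f$. This contradicts $f^*=-f\ne0$.

If $q$ is even, write $h=\sum_jh_jX^j$ and put $\hat h=\sum_jh_j^2X^j$. The constant term of $h^*bh$ is
$$\sum_j\eta_j\,\sigma^{-j}(h_j^2b)=\hat h^*(b).$$
Squaring the coefficients is an automorphism of $R$ that sends $\ell_x$ to $\ell_{x^2}$. So Lemma 8 applies to $\hat h$, and $\hat h^*(b)\ne0$. This contradicts the fact that $f$ has constant term zero.

The claim follows. Every nonzero $f$ therefore induces a map of rank at least $n-k+1>0$. In particular, the code has $q^{nk}$ elements, so it is MRD.

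### 5.2 The code is not nearly $\mathbb F_{q^n}$-linear

Let $k\le n/2$ and $C=\mathcal M_k(\eta)$. In the coordinates of Section 4.1, every matrix of $C$ satisfies
$$M_{tt}=0,\qquad M_{t+i,t}=-\sigma^{t+i}(\eta_i)\,M_{t,t+i}\quad(1\le i<n/2).\tag{8}$$
If $n$ is even and $k<n/2$, it also satisfies $M_{t,t+n/2}=0$. These linear relations hold throughout $\widetilde C$.

Suppose that $M\in\widetilde C$ has rank one. Its support is a product $I\times J$, and $I\cap J=\emptyset$ because the diagonal is zero. If some $(i,j)\in I\times J$ had $j-i\ne n/2$, then (8) would put $(j,i)$ in the support. This would give $j\in I\cap J$, which is impossible. Hence $k=n/2$, and $M$ is a multiple of a matrix unit $E_{t,t+n/2}$. We conclude that:

- if $k<n/2$, then $\widetilde C$ contains no matrix of rank one;
- if $k=n/2$, then $\widetilde C$ contains no two-dimensional space of matrices of rank at most one.

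Now suppose that $C$ has a subcode $C'$ of dimension $n(k-1)$ that is closed under left multiplication by an algebra $E\cong\mathbb F_{q^n}$. The case of right multiplication is symmetric. Let $e_1,\dots,e_n$ be the primitive idempotents of $\widetilde E\cong K^n$. Each has rank one, and
$$\widetilde{C'}=\bigoplus_t e_t\widetilde{C'}.$$
Some summand has dimension at least $k-1$, and all its matrices have rank at most one.

For $2\le k<n/2$, this contradicts the first conclusion above. For $k=n/2$ and $n\ge5$, we have $k-1\ge2$, which contradicts the second. So $C$ is not nearly $\mathbb F_{q^n}$-linear.

Finally, let $3\le d\le n-1$ and put $k=n-d+1$, so that $2\le k\le n-2$. If $k\le n/2$, take $\mathcal M_k(\eta)$. Otherwise take the dual of $\mathcal M_{n-k}(\eta)$. This dual is MRD of dimension $nk$. It is not nearly $\mathbb F_{q^n}$-linear, because that property is preserved by duality. ∎
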